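\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathsf A}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\st}{\mathsf t}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\vt}{\vartheta}
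\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\supp}{\operatorname{supp}}

\title[KAM for the KP equations]{KAM for the Kadomtsev--Petviashvili equations:\\ waves with any number of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the generalized KP-I and KP-II equations with an analytic nonlinearity have, for most wave vectors, small analytic solutions with any number of phases. These solutions are quasi-periodic in space and time. In particular, most small finite-gap solutions of the KP equations, of every genus, survive a perturbation of the nonlinearity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsubsection{Multi-phase waves}
Let $\lambda=\pm1$, and let $f$ be real analytic near the origin with $f(u)=O(u^2)$. Consider the Hamiltonian equation
\begin{equation}\label{KP}
\big(u_t+u_{xxx}+f(u)_x\big)_x+\lambda u_{yy}=0,\qquad (x,y)\in\R^2 .
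\end{equation}
It is the generalized KP-II equation if $\lambda=1$, and the generalized KP-I equation if $\lambda=-1$.

Fix $n\ge2$. An {\it $n$-phase wave} is a family of solutions
$$u=U(\om t+ax+by+\varphi),\qquad \varphi\in\T^n=(\R/2\pi\Z)^n,$$
where $U:\T^n\to\R$ and $\om,a,b\in\R^n$. The pairs $(a_j,b_j)$ are its {\it wave vectors}, and we write $\rho=(a,b)$. We identify a function on $\T^n$ with the sequence of its Fourier coefficients. With
$$P(\tau,\xi,\eta)=\xi^4-\tau\xi-\lambda\eta^2,\qquad \ka_l=(\om\cdot l,\ a\cdot l,\ b\cdot l),$$
the equation for $(\om,U)$ reads
\begin{equation}\label{Fourier}
P(\ka_l)\,U(l)=(a\cdot l)^2\,f(U)(l),\qquad l\in\Z^n .
\end{equation}
For $f=0$ and any amplitudes $r_1,\dots,r_n>0$ it has the solution
$$W_0=\sum_j r_j\cos\varphi_j,\qquad \om^0_j(\rho)=\Omega(a_j,b_j),\quad \Omega(\xi,\eta)=\xi^3-\lambda\eta^2/\xi .$$

\subsubsection{The integrable case}
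For $f=u^2/2$, Krichever \cite{Kr77} constructed $n$-phase waves from the theta functions of Riemann surfaces of genus $n$. These are the {\it finite-gap solutions}. For $n\le2$ they are in general periodic in space and steady in a moving frame. For $n\ge3$ they are in general neither \cite{DFS}. At small amplitude they are parametrized by their wave vectors and amplitudes. Dubrovin \cite{D04} showed that all but finitely many of the small divisors in their Stokes expansion cancel.

\subsubsection{The persistence problem}
Do these waves survive when integrability is destroyed? For the periodic KdV equation they do, by a theorem of Kuksin \cite{K00}. For KP a formal perturbation theory is due to Krichever \cite{Kr89}. The problem of proving a KAM theorem goes back to the surveys of Bourgain \cite{B04} and Kuksin \cite{K04}; see the account in \cite{LYY}.

The best result we know of is by Liu, You and Yuan \cite{LYY}. They prove the persistence of small periodic one-gap solutions of both equations, and of small doubly periodic two-gap solutions of KP-I. In these cases the divisors do not accumulate at zero, and a contraction argument applies. For $n\ge4$, on the other hand, the points $\ka_l$ are typically dense in $\R^3$, so they accumulate on the whole surface $P=0$.

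Solutions of non-integrable dispersive equations that are quasi-periodic in space have been constructed by Wang for the nonlinear Schr\"odinger equation. These are standing waves on $\R^d$ \cite{W20}, and solutions on $\R$ with two frequencies in space and two in time \cite{W19}.

\subsubsection{Conditions on the wave vectors}
Let $\D\subset\R^{2n}$ be a compact box on which
\begin{itemize}
\item[W1] $a_j\ne0$ for all $j$;
\item[W2] the group velocities $\nabla\Omega(a_j,b_j)$, $1\le j\le n$, are pairwise distinct.
\end{itemize}
Almost every point of $\R^{2n}$ is interior to such a box.

\subsubsection{The existence theorem}

\begin{theorem*}
Fix $\lambda$, $f$, $n$, $r$, $\D$ and $0<\nu<\frac14$. For every sufficiently small $\eps>0$ there is a Borel set $\D'\subset\D$,
$$\Leb(\D\setminus\D')\le C\big(\log\tfrac1\eps\big)^{-1/4},$$
such that for each $\rho\in\D'$ equation \eqref{KP} has a real analytic $n$-phase wave with wave vectors $\rho$ and
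$$U=\eps\sum_j r_j\cos\varphi_j+O(\eps^{2-\nu}),\qquad \om=\om^0(\rho)+O(\eps^{1-\nu}).$$
\end{theorem*}

The equation contains no external parameter, and $f$ is subject to no twist condition. Theorem \ref{main} below adds local uniqueness and H\"older dependence on $f$. This gives the persistence of small finite-gap solutions of every genus (Corollary \ref{cor}).

The result has three limitations.
\begin{itemize}
\item The waves are small, and we do not study their stability.
\item The wave vectors range over a set of large measure. We make no claim when they are prescribed to lie in a lattice, so the problem on a fixed torus remains open for $n\ge3$.
\item The nonlinearity depends on $u$ only, whereas \cite{LYY} also allows derivatives of $u$.
\end{itemize}

\subsubsection{About the proof}
We use a Newton scheme in the manner of Craig--Wayne \cite{CW} and Bourgain \cite{B05}. The linearized operator depends on a phase $\theta\in\R^3$, and we analyze it by the strategy of \cite{B07}; see also \cite{JLS,KPS}. Semi-algebraic geometry provides an annulus free of resonances, and Cartan's lemma handles the region inside the annulus. As in \cite{W19}, large phases are treated by eigenvalue variation.

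Three features of \eqref{KP} need additional arguments.
\begin{itemize}
\item The nonlinearity is unbounded and the dispersion law is singular. We use $\partial_\xi^2P=12\xi^2$ to bound $\xi^2/P$ uniformly on $\R^3$ in terms of the distance to its poles (Lemma \ref{lSymbol}).
\item The frequencies $\om$ are not free parameters, and the phase space is not compact. We obtain the annuli by a reduction of dimension which asks only that resonant sets cannot be followed by slow paths (Lemma \ref{lReduction}).
\item For KP-I the resonances do not become isolated at infinity. They remain coupled along the curves $\eta=\pm\sqrt3\,\xi^2$, $\tau=4\xi^3$. There we carry out the reduction in coordinates adapted to these curves (Proposition \ref{pAnnulus}).
\end{itemize}

\subsubsection{Notation}
On $\Z^n$, $|\cdot|$ is the maximum norm, $\Lambda_N=\{|l|\le N\}$, and $\one_l$ is the indicator function of $\{l\}$. We put
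$$\langle \cdot\rangle=\max(1,|\cdot|),\qquad S=\{0,\pm e_1,\dots,\pm e_n\},\qquad \ell=\log\tfrac1\eps .$$
The positive constants $C,c$ may depend on $n,r,\D,\nu$, on the radius of a disc where $f$ is holomorphic, and on a bound for $f$ there. In a power such as $N^C$ the exponent depends only on $n$. The number $\eps$ is always sufficiently small, and $o(1)$ refers to $\eps\to0$, uniformly in all scales. The facts we need about semi-algebraic sets and their {\it complexity} are in the appendix.

\section{Preliminaries}

\subsection{The symbol}
For $\theta=(\tau,\xi,\eta)\in\C^3$ let
$$q(\theta)=-\frac{\xi^2}{P(\theta)},\qquad P_\xi(\theta)=4\xi^3-\tau,\qquad P^\sharp(\theta)=1+|\xi|^2+|\eta|+|P_\xi(\theta)| .$$
Let $d(\theta)$ be the minimum of $1$ and the distance from $\theta$ to $\{P=0\}\subset\C^3$. The functions $P,q,d$ are even. We have
\begin{equation}\label{euler}
\xi P_\xi-P=3\xi^4+\lambda\eta^2
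\end{equation}
and, for $\ka=(\st,\sx,\sy)$,
\begin{equation}\label{expansion}
P(\theta+\ka)=P(\theta)+P_\xi(\theta)\sx+6\xi^2\sx^2-2\lambda\eta\sy+\xi(4\sx^3-\st)+P(\ka).
\end{equation}
Direct estimates give
\begin{equation}\label{temper}
|P(\theta+\ka)-P(\theta)|\le C|\ka|\langle\ka\rangle^3P^\sharp(\theta),\qquad
P^\sharp(\theta+\ka)\le C\langle\ka\rangle^3P^\sharp(\theta).
\end{equation}

\begin{lemma}\label{lSymbol}
On $\C^3$ we have
$$|q|\le d^{-2},\qquad |\xi/P|\le d^{-3},\qquad |\nabla q|\le Cd^{-3}.$$
For all real $\tau,\eta$ and all $0<t\le c$,
$$\Leb\{\xi\in\R:\ d(\tau,\xi,\eta)<t\}\le Ct^{1/4}.$$
\end{lemma}

\begin{proof}
Let $z_1,\dots,z_4$ be the roots of $P(\tau,\cdot,\eta)$, and let $d_0=\min(1,\min_i|\xi-z_i|)$. Then $d_0\ge d$. Since
$$\frac{12\xi^2}{P}=\frac{\partial_\xi^2P}{P}=\sum_{i\ne j}\frac1{(\xi-z_i)(\xi-z_j)},$$
we have $|q|\le d_0^{-2}$. Also $|P|\ge d_0^4$, whence $|\xi/P|\le d_0^{-3}$. The bound on $\nabla q$ is a Cauchy estimate.

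Next, $|P_\xi/P|\le4/d_0$, so \eqref{euler} gives $|\eta/P|\le3d_0^{-2}$. Thus $P^\sharp\le Cd_0^{-4}|P|$, and \eqref{temper} shows that $d\ge cd_0^4$. The measure estimate follows.
\end{proof}

\subsection{Sequence spaces}
For $0\le s\le2$ let
$$w_s(l)=e^{|l|+s|l|^{1/2}},\qquad \|u\|_s=\sum_l|u(l)|w_s(l).$$
The weights are submultiplicative, so these are Banach algebra norms for convolution. We also use the Hilbert norm
$$|u|_*^2=\sum_l|u(l)|^2\langle l\rangle^{2n}e^{2|l|}.$$
There is $C_*\ge1$ such that $\|u\|_0\le C_*|u|_*$, and $|u|_*\le C\|u\|_1$. We set $c_0=1/(60C_*)$.

\subsection{Good points and singular points}
A {\it datum} is a triple $(\rho,\om,V)$, where $\rho$ is in a small real neighbourhood of $\D$, $\om\in\R^n$ satisfies $|\om-\om^0(\rho)|\le1$, and $V$ is a real even sequence with $\|V\|_1\le1$. Given a datum, put $q_\theta(l)=q(\theta+\ka_l)$ and
$$T_\theta u=u+q_\theta\,(V*u),\qquad R_\theta g=g+V*(q_\theta g)-\one_0 .$$
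Suppose that $|u|\le Cw_1$, that $g$ has finite support, and that $q_\theta$ is finite on $l+\supp g$. Since $V$ is even,
\begin{equation}\label{green}
u(l)=\sum_k g(k)\,(T_\theta u)(l+k)-\sum_k (R_{\theta+\ka_l}g)(k)\,u(l+k).
\end{equation}
So $g$ acts as an approximate fundamental solution when its residual is small.

A constant $\sigma=\sigma(n)\in(0,\frac12)$ will be fixed in Section \ref{ssAnnuli}. Put
$$\de_N=e^{-N^\sigma},\qquad d_N(\theta)=\min_{k\in\Lambda_N}d(\theta+\ka_k),$$
and, when $d_N(\theta)>0$,
\begin{equation}\label{mN}
m_N(\theta)^2=\min_{g:\Lambda_N\to\R}\Big(e^{-2N}\sum_k g(k)^2+|R_\theta g|_*^2\Big).
\end{equation}

\begin{definition}
For $j=1,2,3$, a point $\theta\in\R^3$ is $(N,j)$-good if
$$d_N(\theta)\ge\de_N^5/j\qquad\text{and}\qquad m_N(\theta)\le jc_0.$$
\end{definition}

\begin{lemma}\label{lRobust}
Let $N\ge C$, let $\theta$ be $(N,j)$-good, and let $g$ be the minimizer in \eqref{mN}. Then $\sum g(k)^2\le e^{2N}$ and $\|R_\theta g\|_0\le\frac1{20}$.

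Move each point $\theta+\ka_k$, $k\in\Lambda_N$, by at most $e^{-3N}$ in $\C^3$, and change $V$ by a complex sequence of $\|\cdot\|_1$-norm at most $e^{-3N}$. Then the new residual $R$ of $g$ satisfies
$$\|R\|_0\le\tfrac1{10},\qquad \|R\|_{1/N^2}\le\tfrac14 .$$
Moreover $\|R\|_s\le e^{3N}$ whenever $s\le2$ and the new $V$ has $\|V\|_s\le2$. If $j\le2$ and the new points and sequence come from a datum and a real point $\theta'$, then $\theta'$ is $(N,j+1)$-good for that datum.
\end{lemma}

\begin{proof}
The first statement is immediate, and it gives $\|g\|_2\le CN^{n}e^{2N+2\sqrt N}$. By Lemma \ref{lSymbol}, $q$ and $\nabla q$ are bounded by $C\de_N^{-15}$ near the points concerned. Hence the residual changes by at most $e^{-N/2}$ in $\|\cdot\|_1$, and $\|R\|_s\le e^{3N}$. Finally $\|R\|_t\le\|R\|_0^{1-t}\|R\|_1^t$ for $0\le t\le1$, by H\"older's inequality.
\end{proof}

Write $\xi_k=\xi+a\cdot k$ and $P_k=P(\theta+\ka_k)$. With $k,k'\in\Lambda_N$, define the real symmetric matrix
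$$\sA_N(\theta)=\operatorname{diag}(P_k)\ \oplus\ \Big(\operatorname{diag}(P_k)-\big(\xi_kV(k-k')\xi_{k'}\big)\Big).$$
We call $\theta$ {\it $N$-singular} if $\sA_N(\theta)$ has an eigenvalue of modulus at most $\de_NP^\sharp(\theta)$. By \eqref{temper}, for $N\ge C$,
\begin{equation}\label{poles}
d_N(\theta)<\de_N^5\quad\Longrightarrow\quad\theta\text{ is $N$-singular}.
\end{equation}

\section{Regular families and the KAM theorem}

\subsection{Regular families}
The Newton scheme will produce data depending on $\rho$. The dependence need not be continuous, but it has the following property. Put $K_N=\exp((\log N)^{4/\sigma})$.

\begin{definition}\label{dRegular}
A family of data $(\rho,\om(\rho),V(\rho))$, $\rho\in\D$, is regular if $|\om-\om^0|+\|V\|_1\le\eps^{1/2}$ and the following holds for every $N\ge C$. The set $\D$ is a disjoint union of at most $K_N$ boxes $\I$. For each of them there are real polynomial maps $\tilde\om,\tilde V$ of degree at most $CN$, with $\tilde V$ even, such that
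\begin{itemize}
\item[(i)] $|\om-\tilde\om|+\|V-\tilde V\|_1\le e^{-4N}$ on $\I$;
\item[(ii)] on the $K_N^{-1}$-neighbourhood of $\I$, the maps $\tilde\om-\om^0$ and $\tilde V$ (in the norm $\|\cdot\|_1$) and their first derivatives are bounded by $\eps^{1/2}+e^{-N}$.
\end{itemize}
\end{definition}

\subsection{Non-resonance}
Let $N(Z)$ be the largest power of $2$ not exceeding $(\log Z)^{2/\sigma}$. For $|l|>\ell$ let $N_l=N(Z)$, where $Z$ is the power of $2$ with $Z/2<|l|\le Z$.

\begin{definition}
A datum is non-resonant if
\begin{itemize}
\item[(i)] $d(\ka_l)\ge\ell^{-2n-6}$ for all $l\notin S$ with $|l|\le\ell$;
\item[(ii)] $\ka_l$ is $(N_l,3)$-good for all $|l|>\ell$.
\end{itemize}
\end{definition}

\begin{theorem}\label{linear}
In a regular family, the datum is non-resonant for all $\rho$ outside a Borel set of measure at most $C\ell^{-1/4}$.
\end{theorem}

This is proved in Sections \ref{sSmall} and \ref{sLinear}.

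\subsection{The KAM theorem}
Let $C_0=\|W_0\|_2+1$.

\begin{theorem}\label{main}
Assume W1--W2 and let $0<\nu<\frac14$. For $\eps$ sufficiently small there is a Borel set $\D'\subset\D$ with $\Leb(\D\setminus\D')\le C\ell^{-1/4}$ such that the following holds for $\rho\in\D'$.
\begin{itemize}
\item[(i)] Equation \eqref{Fourier} has a solution $(\om,\eps W)$ with $W$ real and even, $W=W_0$ on $S$, and
$$|\om-\om^0|+\|W-W_0\|_1\le\eps^{1-\nu}.$$
\item[(ii)] Let $f^*$ be holomorphic on $|u|<2C_0\eps$, with $|f-f^*|\le\eps\mu$ there and $0\le\mu\le\eps$. Let $(\om^*,\eps W^*)$ solve \eqref{Fourier} for $f^*$ and the same $\rho$. Assume that $W^*=W_0$ on $S$ and $\|W^*-W_0\|_0\le\eps^{1/2}$. Then
$$|\om-\om^*|+\sum_l|W(l)-W^*(l)|\le\mu^{1-\nu}.$$
\end{itemize}
\end{theorem}

\section{Small divisors}\label{sSmall}

In this section and the next, a regular family is fixed.

\begin{definition}\label{dTypical}
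A parameter $\rho$ is $N$-typical if
\begin{itemize}
\item[(i)] on every unit segment in $\R^3$ parallel to the $\xi$-axis, the points that are not $(N,1)$-good have measure at most $\de_N$;
\item[(ii)] every point that is not $(N,1)$-good is $N$-singular.
\end{itemize}
\end{definition}

Let $Z\ge\ell/40$ and $N=N(Z)$. We shall constantly use that
\begin{equation}\label{scales}
N,\ K_N=Z^{o(1)},\qquad Z=e^{o(N)},\qquad \de_N\le Z^{-\frac12\log Z}.
\end{equation}
We work in one box $\I$ of Definition \ref{dRegular} at a time. A tilde marks objects built from $(\tilde\om,\tilde V)$.

\subsection{The bad set}
Let $B^0$ be the set of $(\rho,\zeta)\in\I\times\R^3$ such that $\zeta$ is not $(N,2)$-good for $(\rho,\tilde\om,\tilde V)$. The minimum \eqref{mN} is a quotient of two Gram determinants, so $\tilde m_N^2$ is a rational function of $(\rho,\zeta)$ of degree at most $N^C$. Hence $B^0$ is semi-algebraic of complexity at most $N^C$.

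Let $B$ be the union of those fibres $\{\rho\}\times B^0(\rho)$ for which
\begin{itemize}
\item[B1] $B^0(\rho)$ contains no segment of length $2\de_N$ parallel to the $\xi$-axis;
\item[B2] for each $\zeta\in B^0(\rho)$, the matrix $\tilde\sA_N(\zeta)$ has an eigenvalue of modulus at most $2\de_NP^\sharp(\zeta)$.
\end{itemize}
The complexity of $B$ is also at most $N^C$. By Lemma \ref{lRobust} and \eqref{temper}, every $N$-typical $\rho\in\I$ satisfies B1--B2. For such $\rho$ and $|l|\le Z$, Lemma \ref{lRobust} also gives
\begin{equation}\label{inB}
\theta+\ka_l\text{ is not $(N,3)$-good}\quad\Longrightarrow\quad(\rho,\theta+\tilde\ka_l)\in B .
\end{equation}

\subsection{Sliding}

\begin{definition}
Let $X\subset\R^{2n}\times\R^p$. A parameter $\rho$ is $(\Gamma,h)$-sliding for $X$ if there is $\vt\in\R^p$ with the following property. For every unit vector $e\in\R^{2n}$ there is a $C^1$ path $\vt(t)$, $0\le t\le\sqrt h$, with
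$$\vt(0)=\vt,\qquad|\dot\vt|\le\Gamma,\qquad\operatorname{dist}\big((\rho+te,\vt(t)),X\big)<2h .$$
\end{definition}

We always take $\de_N^{1/2}\le h\le\de_N^{1/1000}$. Sliding will often be excluded by the following observation.
\begin{itemize}
\item[(M)] Let $\sA(t)$, $0\le t\le\sqrt h$, be a $C^1$ family of symmetric matrices of size at most $CN^n$, with $\dot\sA\ge I$ throughout or $\dot\sA\le-I$ throughout. Then for some $t$ the matrix $\sA(t)$ has no eigenvalue of modulus at most $Z^Ch$.
\end{itemize}
Indeed, each ordered eigenvalue spends a time at most $2Z^Ch$ in that range, and $CN^nZ^Ch<\sqrt h$.

\begin{lemma}\label{lSliding}
There is $c_1=c_1(n)\in(0,\frac14)$ with the following property. Let $Z^\sigma\le L\le Z$, $\Gamma=L^{c_1}$ and
\begin{equation}\label{Bl}
B_l=\{(\rho,\theta):\ |\theta|\le\Gamma,\ (\rho,\theta+\tilde\ka_l(\rho))\in B\}.
\end{equation}
Consider the parameters that are $(\Gamma,h)$-sliding for some $B_l$ with $L\le|l|\le Z$. Their $h$-neighbourhood lies in a semi-algebraic set of measure at most $L^{-1/2}$.
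\end{lemma}

\begin{proof}
Let $\rho$ be sliding for $B_l$ with initial point $\theta$. Put $\zeta=\theta+\tilde\ka_l(\rho)=(\tau,\xi,\eta)$.

\smallskip
{\it The case $|\zeta|>\Gamma$.} We show that it does not occur. Along any of the paths let $\sA(t)$ be the matrix $\tilde\sA_N$ at the parameter $\rho+te$ and the point $\theta(t)+\tilde\ka_l(\rho+te)$. By B2 it has, for every $t$, an eigenvalue of modulus at most $Z^Ch$.

Put $\chi=|\xi|+N$, $\alpha=|P_\xi(\zeta)|$ and $\beta=|\eta|$. At all the points entering $\sA(t)$ we have
$$\partial_\tau P=O(\chi),\qquad\partial_\xi P=P_\xi(\zeta)+O(N\chi^2),\qquad\partial_\eta P=-2\lambda\eta+O(N).$$
Choose $i$ with $|l_i|=|l|$. If $e$ is the direction of $a_i$, these points have velocity $(O(|l|),\,l_i+O(\Gamma),\,O(\Gamma))$. If $e$ is the direction of $b_i$, they have velocity $(O(|l|),\,O(\Gamma),\,l_i+O(\Gamma))$. In both cases the part of $\sA$ containing $\tilde V$ has derivative $O(\chi|l|+\chi^2)$ in operator norm. In the two cases we get, respectively,
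\begin{align}
\dot\sA&=P_\xi(\zeta)\,l_i\,I+O\big((\alpha+\beta)\Gamma+N\chi^2|l|\big),\label{da}\\
\dot\sA&=-2\lambda\eta\, l_i\,I+O\big((\alpha+\beta+N\chi^2)\Gamma+\chi|l|\big).\label{db}
\end{align}
If $\alpha\ge\beta+N^2\chi^2$, then \eqref{da} contradicts (M).

Assume $\alpha<\beta+N^2\chi^2$. Since $\sA(0)$ has a small eigenvalue, $|P(\zeta+\tilde\ka_k)|\le C\chi^2$ for some $k\in\Lambda_N$. At this point \eqref{euler} gives
$$\chi^4\le C(\beta^2+\chi\beta+N^2\chi^3),\qquad\text{so}\qquad\chi^2\le C(\beta+N^4).$$
Therefore
$$N^{20}\le\Gamma<|\zeta|\le C(\chi^3+\alpha+\beta)\le CN^2(\beta+N^4)^{3/2}.$$
It follows that $\beta\ge N^4$ and $\chi^2\le C\beta$. The error in \eqref{db} is then $O(N^2\beta\Gamma+\beta^{1/2}|l|)=o(\beta|l|)$, which again contradicts (M).

\smallskip
{\it The case $|\zeta|\le\Gamma$.} Now $|a\cdot l|\le3\Gamma=o(|l|)$. By W1, two components $l_i,l_j$ of $l$ have modulus at least $c|l|$. The differential of $\rho\mapsto(\om^0\cdot l,a\cdot l,b\cdot l)$ with respect to $(a_i,b_i)$ is
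$$v\mapsto l_i\big(\nabla\Omega(a_i,b_i)\cdot v,\ v\big),$$
and similarly for $j$. By W2, the full differential at $\rho$ has a right inverse of norm at most $C/|l|$. On the ball $|\rho'-\rho|\le\sqrt h$, the differential of $\tilde\ka_l$ differs from it by $o(|l|)$. By the contraction principle, the points $\theta+\tilde\ka_l(\rho')$ cover a ball of radius $cL\sqrt h$.

By the sliding property, each point $(\rho,\theta+\tilde\ka_l(\rho'))$ is within $h'=3\Gamma\sqrt h$ of $B\cap\{|\zeta|\le2\Gamma\}$. By B1 this set contains no ball of radius $h'$. Lemma \ref{lSpeed} now places $\rho$ in a semi-algebraic set, independent of $l$, of complexity at most $\Gamma^C$ and measure at most $\Gamma^C(L^{-1}+\sqrt h)$. Passing to the $h$-neighbourhood adds at most $\Gamma^Ch$ to the measure. It remains to take $c_1$ small.
\end{proof}

\begin{proposition}\label{pOrbit}
Outside a semi-algebraic set of measure at most $Z^{-1/4}$, every $N$-typical $\rho\in\D$ is such that $\ka_l$ is $(N,3)$-good for all $Z/2<|l|\le Z$.
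\end{proposition}

\begin{proof}
By \eqref{inB}, it is enough to remove the sets $\{\rho\in\I:(\rho,\tilde\ka_l(\rho))\in B\}$. Take $h=\de_N^{1/2}$ and $L=Z/2$. A point of such a set is either within $\sqrt h$ of its boundary, or is sliding for $B_l$ with the constant path $\theta=0$. The total measure is at most $Z^C\sqrt h+L^{-1/2}$. Now sum over the $Z^{o(1)}$ boxes $\I$.
\end{proof}

\subsection{Reduction of dimension}
Put
$$A_0=4n+8,\qquad h_1=\de_N^{1/2},\qquad h_{j+1}=h_j^{1/3}.$$

\begin{lemma}\label{lReduction}
Let $A$ be large in terms of $n$. Let $p\le4$, $Y\ge Z^\sigma$ and $Y_j=Y^{A^j}$, with $Y_{p+2}\le Z$. Let $X_l\subset\I\times[-Y^4,Y^4]^p$, $|l|\le Z$, be semi-algebraic sets of complexity at most $Y$. Then the following holds for $\rho$ outside a semi-algebraic set of measure at most $1/Y$. If
\begin{equation}\label{hits}
(\rho,\vt)\in X_{l_1}\cap\dots\cap X_{l_{p+1}},\qquad Y_j\le|l_j|\le Y_j^{A_0},
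\end{equation}
then, for some $j$, $\rho$ is within $h_j$ of a parameter that is $(Y_j^{c_1},h_j)$-sliding for $X_{l_j}$.
\end{lemma}

\begin{proof}
We construct semi-algebraic sets $Q_1,\dots,Q_{p+2}$ with $\dim Q_j\le 2n+p+1-j$ and complexity at most $Y_{j-1}^C$, where $C$ is independent of $A$. They will have this property: after removing a set of parameters of measure at most $jY^{-2}$, every point $z=(\rho,\vt)$ that satisfies \eqref{hits} but not the conclusion is within $h_j$ of $Q_j$.

Start with $Q_1=\overline\I\times[-Y^4,Y^4]^p$. Given $Q_j$ with $j\le p+1$, put $\Gamma=Y_j^{c_1}$. Let $Q^{\rm sm}$ be the set of points near which $Q_j$ is a $C^2$ manifold of dimension $2n+p+1-j$. Call a point of $Q^{\rm sm}$ {\it slow} if its tangent space contains the graph of a linear map $\R^{2n}\to\R^p$ of norm less than $\Gamma$. This is an open condition.

Let $E\subset\R^{2n}$ be the projection of the points of $Q^{\rm sm}$ that are not slow. Choose semi-algebraically one such point $(\rho,\psi(\rho))$ above each $\rho\in E$. At an interior point of $E$ where $\psi$ is $C^1$, the graph of $D\psi$ is tangent to $Q^{\rm sm}$, so $\|D\psi\|\ge\Gamma$. By Lemma \ref{lDerivative}, $\Leb E\le Y_{j-1}^C/\Gamma$. We remove the $h_j$-neighbourhood of $E$, whose measure is at most $Y^{-2}$ if $A$ is large.

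Let $U_l$ be the set of slow points at distance less than $2h_j$ from $X_l$. It is open in $Q^{\rm sm}$. The set
$$Q_{j+1}=(Q_j\setminus Q^{\rm sm})\ \cup\bigcup_{Y_j\le|l|\le Y_j^{A_0}}(\overline{U_l}\setminus U_l)$$
has the required dimension and complexity.

Let $z$ be as above, and take $z'\in Q_j$ within $h_j$ of $z$. Suppose that the closed ball of radius $2\Gamma\sqrt{h_j}$ about $z'$ misses $Q_{j+1}$. Then $z'\in Q^{\rm sm}$, and $z'$ is slow because $\rho$ was not removed. Hence $z'\in U_{l_j}$, and the ball meets $U_{l_j}$ in a compact set. For a unit vector $e\in\R^{2n}$, the tangent vector $(e,v)$ with $|v|$ minimal defines a $C^1$ vector field on $U_{l_j}$, and $|v|<\Gamma$. Its trajectory from $z'$ stays in that compact set up to time $\sqrt{h_j}$. So the projection of $z'$ is sliding for $X_{l_j}$, contrary to the assumption on $z$. We conclude that $z$ is within $h_j+2\Gamma\sqrt{h_j}<h_{j+1}$ of $Q_{j+1}$.

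Finally, the projection of $Q_{p+2}$ has dimension less than $2n$. We remove its $h_{p+2}$-neighbourhood, of measure at most $Z^Ch_{p+2}$. Then no point $z$ is left.
\end{proof}

\subsection{Annuli without resonances}\label{ssAnnuli}
We now fix $A=A(n)$, large enough for Lemma \ref{lReduction} and large compared with $nA_0$ and $1/c_1$. These requirements do not involve $\sigma$. Put
$$\sigma=A^{-13},\qquad L_j=Z^{\sigma A^j}\quad(0\le j\le13).$$

\begin{proposition}\label{pAnnulus}
Outside a semi-algebraic set of measure at most $Z^{-\sigma}$, every $N$-typical $\rho\in\D$ has the following property. For each $\theta=(\tau,\xi,\eta)\in\R^3$ with $|P(\theta)|\le\xi^2$ there is $L\in\{L_1,\dots,L_{12}\}$ such that $\theta+\ka_l$ is $(N,3)$-good whenever $L<|l|\le L^{A_0}$.
\end{proposition}

\begin{proof}
Put $\chi=1+|\xi|$ and $\alpha=|P_\xi(\theta)|$. By \eqref{euler},
\begin{equation}\label{eta}
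|\eta^2+3\lambda\xi^4|\le\chi\alpha+\chi^2 .
\end{equation}
We distinguish three regions. The parameters removed for a region do not depend on $\theta$.

\smallskip
{\it First region: $\alpha\ge L_2\chi^2$.} Here $\chi^2+|\eta|\le C\alpha L_2^{-1/2}$, so by \eqref{expansion}
$$P(\theta+\ka)=P_\xi(\theta)\,\sx+O\big(\alpha L_2^{-1/2}\langle\ka\rangle^4\big).$$
Suppose that $\theta+\ka_l$ is not $(N,3)$-good, with $L_1<|l|\le L_1^{A_0}$. Then it is $N$-singular, so for some $k\in\Lambda_N$
$$|P(\theta+\ka_{l+k})|\le C(\chi+|l|)^2+C\de_N|l|^3\alpha .$$
Hence $|a\cdot(l+k)|\le CL_1^{4A_0}L_2^{-1/2}$, with $0<|l+k|\le2L_1^{A_0}$. The parameters satisfying such an inequality have measure at most $1/L_1$. After removing them we can take $L=L_1$.

\smallskip
{\it Second region: $\alpha<L_2\chi^2$ and $|\xi|\ge L_8$.} By \eqref{eta}, $\lambda=-1$ and $\eta/\xi^2=\pm\sqrt3+O(L_2/L_8)$. We treat the two signs separately. Put $s=L_8^{-1/2}$, and define $\vt\in[-4L_2,4L_2]^4$ by
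$$\frac{P(\theta)}{\xi^2}=\vt_1,\qquad\frac{P_\xi(\theta)}{\xi^2}=\vt_2,\qquad\frac\eta{\xi^2}=\pm\sqrt3+s\vt_3,\qquad\frac1\xi=s\vt_4 .$$
Write $\tilde\ka_{l+k}=(\st_k,\sx_k,\sy_k)$. By \eqref{expansion}, the matrix $\xi^{-2}\tilde\sA_N(\theta+\tilde\ka_l)$ is obtained by replacing $\xi_k$ with $1+s\vt_4\sx_k$, and $P_k$ with
$$
p_k=\vt_1+\vt_2\sx_k+6\sx_k^2\pm2\sqrt3\,\sy_k
+2s\vt_3\sy_k+s\vt_4(4\sx_k^3-\st_k)+s^2\vt_4^2P(\tilde\ka_{l+k}).
$$
It is therefore a polynomial matrix $\sA_l(\rho,\vt)$. Let $X_l$ be the set of points of $\I\times[-4L_2,4L_2]^4$ where it has an eigenvalue of modulus at most $h_1$. By \eqref{inB}, B2 and \eqref{temper}, $(\rho,\vt)\in X_l$ whenever $\theta+\ka_l$ is not $(N,3)$-good.

Let $3\le j\le7$ and $L_j\le|l|\le L_j^{A_0}$. We claim that no parameter is $(L_j^{c_1},h)$-sliding for $X_l$. Otherwise take the path in the direction of $b_i$, where $|l_i|=|l|$. Along it, $\sA_l$ has an eigenvalue of modulus at most $Z^Ch$. Since $s\le|l|^{-6}$ and $|\vt|\le|l|^{1/2}$, all terms containing $s$ or $\tilde V$ are $O(1)$, and so are their derivatives. In particular some $p_k$ is $O(1)$. This forces $|\sx_k|\le C|l|^{1/2}$ for that $k$, and hence for all $k\in\Lambda_N$. The $\sx_k$ are constant along the path, and $\dot\sy_k=l_i+k_i$. Thus
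$$\dot\sA_l=\pm2\sqrt3\,l_i\,I+O\big(L_j^{c_1}|l|^{1/2}\big),$$
contradicting (M).

Apply Lemma \ref{lReduction} with $Y=L_2$ and $p=4$. After removing a set of measure at most $1/L_2$, one of $L_3,\dots,L_7$ has the required property.

\smallskip
{\it Third region: $\alpha<L_2\chi^2$ and $|\xi|<L_8$.} Here $|\theta|\le L_8^4\le L_9^{c_1}$. Apply Lemma \ref{lReduction} with $Y=L_8$, $p=3$ and
$$X_l=\{(\rho,\theta):\ |\theta|\le L_8^4,\ (\rho,\theta+\tilde\ka_l)\in B\}.$$
These sets are contained in the sets \eqref{Bl}, so Lemma \ref{lSliding} controls the sliding parameters. After removing a set of measure at most $1/L_8+4L_9^{-1/2}$, one of $L_9,\dots,L_{12}$ has the required property, by \eqref{inB}.

\smallskip
Summing over the boxes $\I$, the removed measure is at most $CK_N/L_1\le Z^{-\sigma}$.
\end{proof}

\section{The linearized equation}\label{sLinear}

We now pass from the scale $N=N(Z)$ to the scale $Z$, a power of $2$. We need an intermediate scale $N'=N(e^N)$. It satisfies $N'=Z^{o(1)}$ and $\de_{N'}\le e^{-N^2/2}$.

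\begin{proposition}\label{pStep}
If $\rho$ is $N'$-typical and has the property in Proposition \ref{pAnnulus}, then $\rho$ is $Z$-typical.
\end{proposition}

Call $\theta$ {\it critical} if $d_Z(\theta)\ge\de_Z^5$ and $m_Z(\theta)>c_0$. The points with $d_Z<\de_Z^5$ are $Z$-singular by \eqref{poles}. By Lemma \ref{lSymbol}, their measure on a line parallel to the $\xi$-axis is at most $CZ^n\de_Z^{5/4}\le\de_Z/2$. So only the critical points need to be considered.

Let $\theta_0=(\tau,\xi_0,\eta)$ be critical. Then $|q(\theta_0)|\ge1$, since otherwise $g=\one_0$ gives $m_Z(\theta_0)\le c_0$. Let $L$ be given by Proposition \ref{pAnnulus} for $\theta_0$, and put $M=L^{2n+3}$. For $L<|l|\le L^{A_0}$, let $g_l$ be the minimizer in \eqref{mN} at the scale $N$ and the point $\theta_0+\ka_l$. Let $J$ be the segment of real points $\theta=(\tau,\xi,\eta)$ with $|\xi-\xi_0|\le\frac12e^{-3N}$.

\subsection{Localized approximate solutions}

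\begin{lemma}\label{lLocal}
If $\theta\in J$ is critical, there is a sequence $u_0$ supported in $\Lambda_M$ with
$$u_0(0)\ge c_0,\qquad|T_\theta u_0|\le e^{-M/2}\ \text{ on }\Lambda_Z .$$
Moreover $\theta$ is $Z$-singular.
\end{lemma}

\begin{proof}
Let $g$ be the minimizer for $m=m_Z(\theta)$, and put
$$u(l)=-m^{-1}\langle l\rangle^{2n}e^{2|l|}(R_\theta g)(l).$$
The normal equations say that $mT_\theta u=e^{-2Z}g$ on $\Lambda_Z$. Together with \eqref{green} this gives
$$u(0)=m,\qquad|u(l)|\le\langle l\rangle^ne^{|l|},\qquad|T_\theta u|\le e^{-Z}\ \text{ on }\Lambda_Z .$$
Let $w=w_{1/N^2}$. For $L<|l|\le L^{A_0}$, apply \eqref{green} with $g_l$. By Lemma \ref{lRobust},
\begin{equation}\label{sub}
|u(l)|\le e^{2N-Z}+\frac14\sup_{l'}\frac{|u(l')|}{w(l'-l)} .
\end{equation}
Define
$$\psi(l)=2e^{2N-Z}+e^{3L-|l|}+\psi_\infty(l),\qquad\psi_\infty(l)=\sup_{|l'|>L^{A_0}}\frac{\langle l'\rangle^ne^{|l'|}}{w(l'-l)} .$$
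Then $|u|\le\psi$ outside the annulus. Also $\psi(l')\le w(l'-l)\psi(l)$, and the same holds for $\psi_\infty$. If $x$ is the maximum of $|u|/\psi$ on the annulus, \eqref{sub} gives $x\le\frac12+\frac14\max(1,x)$. Hence $|u|\le\psi$ everywhere.

Since $L^{A_0/2}=LM$ and $N=L^{o(1)}$, we have $\psi_\infty\le e^{-M}$ on $\Lambda_M$. Let $u_0$ be the restriction of $u$ to $\Lambda_M$. Then $|u_0(l)|\le2e^{3L-|l|}$, and
$$|V*(u-u_0)|\le3e^{3L-M}\ \text{ on }\Lambda_M,\qquad|V*u_0|\le2e^{3L-M}\ \text{ off }\Lambda_M .$$
On $\Lambda_Z$ we have $|q_\theta|\le\de_Z^{-10}\le e^L$. The first statement follows.

For the second, put $y(k)=\xi_k(V*u_0)(k)/P_k$ and $u_1(k)=\xi_ky(k)$ on $\Lambda_Z$, and $u_1=0$ elsewhere. Then $u_0-u_1=T_\theta u_0$ on $\Lambda_Z$, so $|\xi\, y(0)|\ge c_0/2$. The second block of $\sA_Z(\theta)$ maps $y$ to the vector with entries $\xi_k\,(V*(u_0-u_1))(k)$. Being symmetric, it has an eigenvalue of modulus at most
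$$CZ^n|\xi|(|\xi|+Z)e^{-M/2}\le\de_ZP^\sharp(\theta).\qedhere$$
\end{proof}

\subsection{The measure of the critical points}

\begin{lemma}\label{lMeasure}
The critical points of $J$ have measure at most $Ce^{-3N}e^{-cL^2}$.
\end{lemma}

\begin{proof}
Since $\rho$ is $N'$-typical and $CL^n\de_{N'}<e^{-3N}$, there is $\theta'=(\tau,\xi',\eta)\in J$ such that $\theta'+\ka_l$ is $(N',1)$-good for all $l\in\Lambda_L$. For these $l$, let $g_l$ be the corresponding minimizer at the scale $N'$. Now $g_l$ is defined for all $l\in\Lambda_M$, and we keep it fixed.

For $\theta=(\tau,\xi,\eta)$, with $\xi$ in the complex disc $|\xi-\xi_0|<e^{-3N}$, consider the matrix
$$\sM(l,l')=\one_l(l')+(R_{\theta+\ka_l}g_l)(l'-l),\qquad l,l'\in\Lambda_M .$$
We use the operator norm on $\ell^\infty$, and split the indices into $\Lambda_L$ (index $1$) and $\Lambda_M\setminus\Lambda_L$ (index $2$). By Lemma \ref{lRobust}, the blocks $\sM_{21}$ and $\sM_{22}-I$ are holomorphic on the disc, with norm at most $\frac1{10}$.

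The other two blocks may have poles. Put $\pi(\xi)=\prod_z(\xi-z)^2$, where $z$ runs over the distinct complex numbers with $|z-\xi_0|\le\frac12$ such that $P((\tau,z,\eta)+\ka_k)=0$ for some $k\in\Lambda_L+\Lambda_{N'}$. There are at most $CL^n$ of them. On the disc $|\pi|\le1$, and by the bound $|q|\le d_0^{-2}$ in the proof of Lemma \ref{lSymbol}, $|\pi q_\theta(k)|\le C$ for these $k$. Hence $\pi\sM_{11}$ and $\pi\sM_{12}$ are holomorphic, with norm at most $e^{2N'}$. Put
$$\sS=\sM_{11}-\sM_{12}\sM_{22}^{-1}\sM_{21},\qquad\Delta(\xi)=\det(\pi\sS).$$
Then $\|\pi\sS\|\le e^{3N'}$, and $\Delta$ is holomorphic with $|\Delta|\le\exp(L^{2n+1})$.

At $\xi'$ we have $\|\sM-I\|\le\frac1{10}$, so $\|\sS^{-1}\|\le2$. Also $|\xi'-z|\ge\de_{N'}^5$ for every $z$. Thus $|\Delta(\xi')|\ge\exp(-L^{2n+1})$.

Let $\theta\in J$ be critical, and take $u_0$ from Lemma \ref{lLocal}. By \eqref{green},
$$|(\sM u_0)(l)|=\Big|\sum_kg_l(k)(T_\theta u_0)(l+k)\Big|\le e^{2N'-M/2}.$$
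So $\pi\sS$ maps the restriction of $u_0$ to $\Lambda_L$ to a vector of norm at most $e^{5N'-M/2}$. Since $u_0(0)\ge c_0$, Cramer's rule gives $|\Delta(\xi)|\le e^{-M/3}$. Now apply Cartan's estimate, Lemma \ref{lCartan}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pStep}]
Lemma \ref{lLocal} with $\theta=\theta_0$ gives (ii) of Definition \ref{dTypical}. For (i), cover a unit segment by $Ce^{3N}$ segments of length $\frac12e^{-3N}$. If one of them contains a critical point $\theta_0$, it lies in the corresponding $J$. Since $L\ge Z^\sigma$, Lemma \ref{lMeasure} bounds the measure of all the critical points by $C\exp(-cZ^{2\sigma})\le\de_Z/2$.
\end{proof}

\subsection{Proof of Theorem \ref{linear}}
Let $Z\ge C$ be a power of $2$. Suppose first that $Z^\sigma\le\ell/40$. If $d_Z(\theta)\ge\de_Z^5$, then $|q(\theta)|\le\eps^{-1/4}$, and $g=\one_0$ gives $m_Z(\theta)\le c_0$. So there are no critical points, and every $\rho$ is $Z$-typical.

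For each larger power of $2$, remove the set given by Proposition \ref{pAnnulus}. These sets have total measure at most $C/\ell$. By Proposition \ref{pStep} and induction, the remaining parameters are $Z$-typical for all powers of two $Z\ge C$. Next remove the sets of Proposition \ref{pOrbit} for all powers of two $Z>\ell$. They have total measure at most $C\ell^{-1/4}$, and this gives condition (ii) of non-resonance.

It remains to treat $l\notin S$ with $|l|\le\ell$. Let $\ka_l^0=(\om^0\cdot l,a\cdot l,b\cdot l)$. If $l=me_j$, then $|m|\ge2$ and $P(\ka_l^0)=(m^4-m^2)a_j^4\ge c$. Otherwise $l_il_j\ne0$ for some $i\ne j$. Then $P(\ka_l^0)$ is a quadratic polynomial in $b$ in which $b_ib_j$ has the coefficient $-2\lambda l_il_j$. Hence
$$\Leb\{\rho\in\D:|P(\ka_l^0)|\le\ell^{-2n-2}\}\le C\ell^{-n-1}.$$
Remove these sets, whose total measure is at most $C/\ell$. Since $|\om-\om^0|\le\eps^{1/2}$ and $P^\sharp(\ka_l)\le C\ell^3$, \eqref{temper} gives $d(\ka_l)\ge\ell^{-2n-6}$. \qed

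\section{Proof of the KAM theorem}

Put $G(W)=\eps^{-1}f(\eps W)$. On the ball $\|W\|_s\le C_0$, $0\le s\le 2$, the map $G$ and its first two differentials are bounded by $C\eps$. For a finitely supported sequence $z$ define
$$\om_j(z)=\om^0_j+\frac{a_j}{r_j}\big(z(e_j)+z(-e_j)\big),\qquad
W(z)(l)=\begin{cases}W_0(l),&l\in S,\\ q(\ka_l)z(l),&l\notin S,\end{cases}$$
where $\ka_l$ is computed with $\om(z)$. The function $q$ is evaluated only on the support of $z$. Put
$$F(z)=z+G(W(z)),\qquad V(z)=f'(\eps W(z)).$$
We have $P(\ka_{e_j})=-a_j(\om_j-\om_j^0)$. So for even $z$ and all $l\in\Z^n$,
\begin{equation}\label{defect}
P(\ka_l)W(z)(l)-(a\cdot l)^2G(W(z))(l)=-(a\cdot l)^2F(z)(l).
\end{equation}
It is therefore enough to make $F(z)$ tend to zero.

\subsection{Choice of parameters}
Take $C_1$ with $\|F(0)\|_2\le C_1\eps$. For $k\ge0$ put
$$\eps_k=(C_1\eps)^{(3/2)^k},\quad s_k=1+2^{-k},\quad M_k=(4^k\ell)^3,\quad H_k=\exp\big((\log M_k)^{3/\sigma}\big).$$
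Then $H_k=\eps_k^{-o(1)}$. Also $M_k=H_k^{o(1)}$, and $e^{N_l}=H_k^{o(1)}$ for $\ell<|l|\le M_k$.

The {\it boxes of generation $k$} form the partition of $\D$ obtained by bisecting all sides until the diameter is at most $cH_k^{-2}$, with $c$ small. For such a box, $\cO_k$ denotes its complex $H_k^{-2}$-neighbourhood, and $\cO_j$, $j<k$, denotes the corresponding neighbourhood of its ancestor of generation $j$.

We shall construct $z_k=v_0+\dots+v_{k-1}$, with $z_0=0$. Each $v_j$ will be even, holomorphic on $\cO_j$ and real for real $\rho$. On $\cO_j$ it will satisfy:
\begin{itemize}
\item[N1] $\|v_j\|_{s_j}\le H_j\eps_j$ and $\|F(z_{j+1})\|_{s_{j+1}}\le\eps_{j+1}$;
\item[N2] $v_j$ is supported in $S\cup E_j$ for a fixed set $E_j\subset\Lambda_{2M_j}\setminus S$, and $d(\ka_l)\ge1/H_j$ for $l\in E_j$ whenever $|\om-\om(z_j)|\le H_j^{-2}$.
\end{itemize}

Assume this for $j<k$. Then $|\om(z_k)-\om(z_j)|\le\frac12H_j^{-2}$. By Lemma \ref{lSymbol}, the contribution of $v_j$ to $W(z_k)$ and its first two derivatives in $\om$ are bounded by $H_j^C\eps_j$. By Cauchy estimates the same bound holds for its $\rho$-derivatives on $\cO_k$. Summing over $j$, we get on $\cO_k$
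\begin{equation}\label{small}
|\om(z_k)-\om^0|+\|W(z_k)-W_0\|_{s_k}+\|V(z_k)\|_{s_k}\le\eps^{1-\nu}.
\end{equation}
The same bound holds for the $\rho$-derivatives of these three maps, and for $\partial_\om W$.

\subsection{The basic step}

\begin{lemma}\label{lNewton}
Assume N1--N2 for $j<k$. Suppose that a box of generation $k$ contains a point $\rho_*$ at which the datum $(\rho_*,\om(z_k),V(z_k))$ is non-resonant. Then there is $v_k$ on $\cO_k$ satisfying N1--N2.
\end{lemma}

\begin{proof}
Write $s=s_k$ and $V=V(z_k)$. For $|l|\le\ell$ put $g^l=\one_l$. For $\ell<|l|\le M_k$ put $g^l=g(\cdot-l)$, where $g$ is the minimizer in \eqref{mN} for the parameter $\rho_*$, the scale $N_l$ and the point $\ka_l$. In the second case the support of $g^l$ misses $S$.

Let $E_k$ be the union of the sets $\pm\supp g^l$, with $S$ removed. On $\cO_k$, the sequence $V$ and the points $\ka_l$, $|l|\le2M_k$, differ from their values at $\rho_*$ by at most $CM_kH_k^{-2}$. So the bound on $d$ in N2 holds, and Lemma \ref{lRobust} applies throughout $\cO_k$.

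Let $F'$ be the differential of $F$ at $z_k$. We claim that
\begin{equation}\label{column}
\|F'g^l-\one_l\|_s\le\tfrac12w_s(l),\qquad l\in\Lambda_{M_k}.
\end{equation}
For $l\in S$ the difference comes only from the variation of $\om$, and it is $O(\eps)$. For $l\notin S$ with $|l|\le\ell$ it equals $q(\ka_l)V(\cdot-l)$, and $|q(\ka_l)|\le\ell^C$.

For $|l|>\ell$ the difference is $R(\cdot-l)$, where $\|R\|_0\le\frac1{10}$ and $\|R\|_s\le e^{3N_l}$. Since $1\le s\le2$, concavity of the square root gives
$$\frac{w_s(l+m)}{w_s(l)}\le\begin{cases}e\,w_0(m),&|m|\le|l|^{1/2},\\ e^{-\frac12|l|^{1/4}}w_s(m),&|m|>|l|^{1/2}.\end{cases}$$
As $\frac e{10}+\exp(3N_l-\frac12|l|^{1/4})\le\frac12$, the claim follows.

Let $\Pi$ be the restriction to $\Lambda_{M_k}$. By \eqref{column} and a Neumann series, there is a sequence $y$ on $\Lambda_{M_k}$ with $\|y\|_s\le2\eps_k$ and
$$\Pi F'\sum_ly(l)g^l=-\Pi F(z_k).$$
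It is holomorphic in $\rho$ and real for real $\rho$. Let $v_k$ be the even part of $\sum_ly(l)g^l$. Then $\|v_k\|_s\le H_k\eps_k$.

The operator $F'$ commutes with the reflection $l\mapsto-l$. So $F(z_k)+F'v_k$ vanishes on $\Lambda_{M_k}$, and by \eqref{column} its $\|\cdot\|_{s}$-norm is at most $4\eps_k$. The second differential of $F$ on the segment from $z_k$ to $z_{k+1}$, in directions supported in $S\cup E_k$, is bounded by $H_k^C$. Hence
$$\|F(z_{k+1})\|_{s_{k+1}}\le4\eps_k\exp\big(-2^{-k-1}M_k^{1/2}\big)+H_k^C\eps_k^2\le\eps_{k+1}.\qedhere$$
\end{proof}

\subsection{The infinite induction}
Apply Lemma \ref{lNewton} successively on all boxes where its hypothesis holds, and stop on a box where it fails. The triples $(\om,W,V)$ associated with $z_k$ and $z_{k+1}$ differ by at most $H_k^C\eps_k$, with $W$ and $V$ measured in $\|\cdot\|_1$.

For every $\rho\in\D$ define $(\om,W,V)(\rho)$ as follows. It is the last triple constructed if the process stops at $\rho$, and it is the limit otherwise. Whenever $z_k(\rho)$ is defined, this triple is within $\eps_k^{1-\nu}$ of the triple of $z_k(\rho)$.

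\begin{lemma}
The family $(\rho,\om(\rho),V(\rho))$ is regular.
\end{lemma}

\begin{proof}
Given $N$, let $k$ be the least integer with $\eps_k^{1/2}\le e^{-4N}$. Suppose $k\ge1$. Then $(3/2)^k\ell\le CN$, so $M_k\le N^C$ and $H_k\le\exp(C(\log N)^{3/\sigma})$. We use the boxes of generation $k$; there are at most $K_N$ of them.

On each box take the pair $(\om,V)$ of $z_k$, or the last pair if the process stopped earlier. It is holomorphic and bounded on $\cO_k$, and it satisfies \eqref{small} together with its derivatives. Its Taylor polynomial of degree $CN$ at the centre of the box approximates it in $C^1$, to within $e^{-5N}$, on the $K_N^{-1}$-neighbourhood of the box. This gives $(\tilde\om,\tilde V)$.

If $k=0$, the pair is $(\om^0,f'(\eps W_0))$. It is holomorphic on a fixed neighbourhood of $\D$, and we argue in the same way with a partition independent of $\eps$ and $N$.
\end{proof}

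Let $\D'$ be the complement in $\D$ of the Borel set given by Theorem \ref{linear} for this family, and let $\rho\in\D'$. Suppose that the process stopped at $\rho$ with last term $z_k$. Then the datum of $z_k$ at $\rho$ is the datum of the family, which is non-resonant. So Lemma \ref{lNewton} applies with $\rho_*=\rho$, a contradiction.

Thus the process does not stop at $\rho$. Passing to the limit in \eqref{defect} and \eqref{small} proves Theorem \ref{main}(i).

\subsection{Comparison of solutions}
We prove Theorem \ref{main}(ii). Put $u=W^*-W$, $x=\max_l|u(l)|$ and $G^*(W)=\eps^{-1}f^*(\eps W)$. Then $u=0$ on $S$ and $x\le2\eps^{1/2}$. By Cauchy estimates, $\|G^*(W^*)-G(W^*)\|_0\le2\mu$. If $x=0$, equation \eqref{Fourier} at $l=e_j$ gives $|\om^*-\om|\le C\mu$, and we are done.

Otherwise put $M=\ell+2\log\frac1x$. Since $\|u\|_0\le1$, the maximum $x$ is attained at some $l\in\Lambda_M\setminus S$, and $\sum_k|u(k)|\le CM^nx$. Hence, uniformly on $\Z^n$,
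$$G^*(W^*)-G(W)=V*u+O(M^{2n}x^2+\mu).$$
The equations at the points $e_j$ give $|\om^*-\om|\le C(x+\mu)$. Subtracting the equations at $k\notin S$ gives
$$(T_0u)(k)=q(\ka_k)\,O(M^{2n}x^2+\mu)+\frac{a\cdot k}{P(\ka_k)}\,\big((\om^*-\om)\cdot k\big)\,W^*(k).$$
Here $|W^*(k)|\le\eps^{1/2}e^{-|k|}$.

Apply \eqref{green} at $l$. Take $g=\one_0$ if $|l|\le\ell$, and the minimizer at the scale $N_l$ otherwise. By non-resonance and Lemma \ref{lSymbol},
$$x\le\tfrac1{20}x+H\big(M^{2n}x^2+\mu+\eps^{1/2}e^{-|l|/2}(x+\mu)\big),$$
where $H=\ell^C$ in the first case and $H=e^{2N_l}$ in the second. In both cases $H\eps^{1/2}e^{-|l|/2}\le\eps^{1/4}$ and $HM^{2n}=x^{-o(1)}$. Therefore $x^{1+o(1)}\le\mu$. Since $M^n=x^{-o(1)}$ and $\mu\le\eps$, the estimate follows. \qed

\section{Examples}

\subsection{Finite-gap solutions}
Let $f^*=u^2/2$. We recall the form of the small finite-gap solutions. For $\rho$ outside a proper algebraic subset of $\R^{2n}$ and small $p\in\R^n$, the KP equation has the $n$-phase wave
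$$U^*=12(a\cdot\partial_\varphi)^2\log\Theta,\qquad
\Theta(\varphi)=\sum_{m\in\Z^n}\ \prod_jp_j^{m_j^2}\prod_{j<k}\gamma_{jk}^{m_jm_k}\ e^{im\cdot\varphi}.$$
The real numbers $\gamma_{jk}\ne0$ and the frequency vector $\om^*$ are analytic in $(\rho,p)$, and $\om^*=\om^0$ at $p=0$. This is Krichever's solution in the Schottky parametrization, with the wave vectors fixed by the implicit function theorem. See \cite[Ch.~5]{BBEIM} and \cite{D04}; the details are written out in \cite[Section 2]{LYY} for wave vectors in a lattice.

Assume that $\D$ avoids this algebraic set. We have $U^*(0)=0$ and $U^*(\pm e_j)=-12a_j^2p_j+O(|p|^2)$. So there is a unique small $p$ for which $U^*=\eps W_0$ on $S$. For this $p$ we have $\|\eps^{-1}U^*-W_0\|_0\le C\eps$. Theorem \ref{main}, with $\mu=C|\gamma|\eps^{m-1}$, gives the following.

\begin{corollary}\label{cor}
Let $f=u^2/2+\gamma f_1(u)$, where $-1\le\gamma\le1$ and $f_1=O(u^m)$, $m\ge3$, is real analytic. Let $\eps$ be sufficiently small, independently of $\gamma$. Then, for all $\rho\in\D$ outside a set of measure at most $C(\log\frac1\eps)^{-1/4}$, equation \eqref{KP} has an analytic $n$-phase wave $(\om,U)$ with the same wave vectors as the finite-gap solution $(\om^*,U^*)$, and
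$$|\om-\om^*|+\eps^{-1}\sup_{\T^n}|U-U^*|\le C\big(|\gamma|\eps^{m-1}\big)^{1-\nu}.$$
\end{corollary}

\subsection{Power nonlinearities}
Theorem \ref{main} also applies to $f=\pm u^m$, $m\ge3$, where the quadratic term is absent.

After a null set is removed from $\D'$, the components of $a$ are rationally independent. The translates of $u(t,\cdot,\cdot)$ in $x$ are then dense in an $n$-dimensional torus of functions.

If $n\ge3$, the determinant of the first three rows of the matrix $(\om^0,a,b)$ is a non-zero rational function of $\rho$. So, outside a further set whose measure tends to zero with $\eps$, the vectors $\om,a,b$ are linearly independent. These waves are not steady in any moving frame.

\appendix

\section{}

\subsubsection{Semi-algebraic sets}
A subset of $\R^m$ has {\it complexity} at most $Y$, $Y\ge2$, if it is a Boolean combination of sign conditions on at most $Y$ polynomials of degree at most $Y$. The complexity of a map is that of its graph. Below, $C$ depends only on the number of variables. We use the following facts.
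\begin{itemize}
\item A set defined by a first-order formula with a bounded number of variables, involving at most $Y$ polynomials of degree at most $Y$, has complexity at most $Y^C$ \cite[Theorem 14.16]{BPR}. This covers projections, closures, neighbourhoods, $C^2$ loci and conditions on tangent spaces.
\item A semi-algebraic family of non-empty sets has a semi-algebraic selection, given by such a formula \cite[Ch.~6]{vdD}.
\item If $X\ne\emptyset$ is semi-algebraic, then $\overline X\setminus X$ has smaller dimension than $X$. So has the set of points of $X$ near which $X$ is not a $C^2$ manifold of dimension $\dim X$. A semi-algebraic map on a subset of $\R^m$ is defined and $C^1$ near almost every point of its domain \cite[Chs.~4, 7]{vdD}.
\item Let $X\subset\R^m$ have complexity at most $Y$ and dimension less than $m$, and let $0<h\le R$. Then the $h$-neighbourhood of $X$ meets any ball of radius $R$ in a set of measure at most $Y^ChR^{m-1}$ \cite{Won}.
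\end{itemize}

The next two lemmas are of the same kind as the quantitative Sard theorem \cite{YC} and the projection lemma in \cite[Ch.~9]{B05}.

\begin{lemma}\label{lDerivative}
Let $E\subset[-Y,Y]^m$, and let $\psi:E\to[-Y,Y]^p$ have complexity at most $Y$. Then all points of $E$, except for a set of measure at most $Y^C/\Gamma$, are interior points near which $\psi$ is $C^1$ with $\|D\psi\|<\Gamma$.
\end{lemma}

\begin{proof}
On a line parallel to a coordinate axis, the domain of each component of $\psi$ splits into at most $Y^C$ points and intervals of monotonicity. Hence $\int_E\|D\psi\|\le Y^C$, and Chebyshev's inequality applies.
\end{proof}

\begin{lemma}\label{lSpeed}
Let $X\subset[-Y,Y]^{m}\times[-Y,Y]^3$ have complexity at most $Y$ and contain no ball of radius $h\le1$. Let $X^h$ be its $h$-neighbourhood, and let $E$ be the set of $\rho\in\R^m$ such that the fibre $X^h(\rho)$ contains a ball of radius $Kh$. Then
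$$\Leb E\le Y^C(K^{-1}+h).$$
\end{lemma}

\begin{proof}
The set $X^h$ lies in the $2h$-neighbourhood of $\partial X$. By the volume bound above, there is $K_0=Y^C$ such that $X^h$ contains no ball of radius $K_0h$. We may assume $K\ge2K_0$.

For $\rho\in E$ choose semi-algebraically the centre $\psi(\rho)$ of a ball of radius $Kh$ in $X^h(\rho)$. Let $E'$ be the set of interior points of $E$ near which $\psi$ is $C^1$ with $\|D\psi\|<K/(2K_0)$. By Lemma \ref{lDerivative}, $\Leb(E\setminus E')\le Y^C/K$.

If $E'$ contained the ball of radius $K_0h$ about $\rho$, then $X^h$ would contain the ball of that radius about $(\rho,\psi(\rho))$. So $E'$ lies within $K_0h$ of its boundary, and $\Leb E'\le Y^Ch$.
\end{proof}

\subsubsection{Cartan's estimate}
The following is Cartan's lower bound for holomorphic functions \cite[Lecture 11]{Lev}, combined with a conformal map of the disc.

\begin{lemma}\label{lCartan}
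Let $\Delta$ be holomorphic on $|\xi-\xi_0|<R$, with $\xi_0$ real. Assume that $|\Delta|\le e^{K}$, and that $|\Delta(\xi')|\ge e^{-K}$ at some point with $|\xi'-\xi_0|\le R/2$. Then, for $y>0$,
$$\Leb\{\xi\in\R:\ |\xi-\xi_0|\le R/2,\ |\Delta(\xi)|\le e^{-y}\}\le CRe^{-cy/K},$$
with absolute constants $C$ and $c$.
\end{lemma}

\end{document}
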